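\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{teoInt}{Theorem}

\title{Residually-$p$ and residually nilpotent Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, we prove that an Artin group is residually-$p$ exactly when all its labels have the form $2p^t$, and that it is then cohomologically $p$-complete. This identifies the largest residually-$p$ quotient and the cohomology of the pro-$p$ completion of every Artin group. The same holds for $p=2$ if one family of triangles is excluded. As an application, we classify the residually nilpotent Artin groups whose graphs have no triangle labeled $(2,4,m)$ with $m\geq4$.
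\end{abstract}

\maketitle

\section{Introduction}

A right-angled Artin group (RAAG) is described very accurately by its finite $p$-quotients. For every prime $p$ it is {\sl residually-$p$}, that is, it embeds in its pro-$p$ completion. It is also {\sl cohomologically $p$-complete}: this embedding induces an isomorphism in cohomology with coefficients in $\F_p$ \cite{Lor}. Moreover, its $p$-Zassenhaus restricted Lie algebra can be read off the defining graph (see \cite{BHS}). This paper asks what becomes of these facts for an arbitrary Artin group $A_\Gamma$.

The starting point is the work of Escartín Ferrer, Leoni and Martínez Pérez \cite{ELM}. They attach to a labeled graph $\Gamma$ a graph $\Gamma_p$: one contracts the edges with odd label, discards loops, replaces each label $2rp^t$ with $p\nmid r$ by $2p^t$, and keeps the smallest label among parallel edges. By \cite[Theorem 2]{ELM}, the epimorphism $A_\Gamma\to A_{\Gamma_p}$ induces an isomorphism of pro-$p$ completions. The problem is then to decide how much of $A_{\Gamma_p}$ survives in the completion.

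This is solved in \cite[Theorems 3 and 4]{ELM} when $A_{\Gamma_p}$ is of type FC. The proofs decompose the group into amalgams over retracts and apply combination theorems such as those of \cite{LMW}, so they do not reach complete non-spherical graphs. Earlier, Bellingeri, Gervais and Guaschi had settled residual nilpotence for dihedral Artin groups \cite{BGG}. Jankiewicz and Schreve proved that certain two-dimensional Artin groups, including the even triangle groups, are virtually residually-$p$ and virtually cohomologically $p$-complete \cite{JS}.

Call a labeled graph {\sl admissible} if it has no triangle with labels $(2,4,m)$, $m\geq4$. If $p$ is odd, then $\Gamma_p$ has no label $4$, so it is admissible for {\sl every} $\Gamma$. Even graphs of type FC and graphs with no label $2$ are also admissible. Our main result is the following.

\begin{teoInt}\label{teo:resp}
Let $A_\Gamma$ be an Artin group and $p$ a prime. If $p=2$, assume that $\Gamma_2$ is admissible. Then $A_{\Gamma_p}$ is residually-$p$, and so it is the largest residually-$p$ quotient of $A_\Gamma$. In particular, $A_\Gamma$ is residually-$p$ if and only if every label of $\Gamma$ has the form $2p^t$ with $t\geq0$.
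\end{teoInt}

Different primes turn out to be incompatible inside an irreducible Artin group. This leads to a classification.

\begin{teoInt}\label{teo:nilp}
Let $\Gamma$ be admissible. Then $A_\Gamma$ is residually nilpotent if and only if for each irreducible component of $\Gamma$ there is a prime $p$ such that all the labels of that component have the form $2p^t$. The condition is necessary for every $\Gamma$.
\end{teoInt}

The proof of Theorem \ref{teo:resp} is homological, and it passes through the next result.

\begin{teoInt}\label{teo:complete}
Under the hypotheses of Theorem \ref{teo:resp}, the group $A_{\Gamma_p}$ is cohomologically $p$-complete. If $\Gamma$ is even, then $A_\Gamma$ itself is cohomologically $p$-complete if and only if $\Gamma$ and $\Gamma_p$ have the same spherical subsets.
\end{teoInt}

So for odd $p$ the pro-$p$ completion of any Artin group has the cohomology ring $H^\bullet(A_{\Gamma_p},\F_p)$, which is computed in \cite[Theorem 1]{ELM}. Its cohomological dimension is the largest size of a spherical subset of $\Gamma_p$; in particular, it is torsion-free.

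As a first step we need the presentation of the Zassenhaus Lie algebra given in \cite[Theorem 3]{ELM} without the FC hypothesis (Theorem \ref{teo:Lie}). For that presentation a restriction at the prime $2$ is unavoidable.

\begin{teoInt}\label{teo:example}
There is an Artin group on four generators, with labels $2$ and $4$, for which the relations of \cite[Theorem 3]{ELM} do not present the $2$-Zassenhaus restricted Lie algebra.
\end{teoInt}

We do not decide whether Theorems \ref{teo:resp} and \ref{teo:complete} hold when $\Gamma_2$ is not admissible, and we do not consider the $p$-Magnus property of \cite{ELM}.

To prove Theorem \ref{teo:resp}, let $N$ be the kernel of the map from $A_{\Gamma_p}$ to its pro-$p$ completion. The main case is that of a complete graph. We prove a cancellation property for the coefficients of the Salvetti resolution, by a descent in the spirit of the reduction lemma of Brieskorn and Saito \cite{BS}. Induction on degree shows that the resolution stays exact after completion. A second induction, on syllable length and using Fox derivatives \cite{Fox}, gives $H_1(N,\F_p)=0$. On the other hand, $N$ lies in the pure Artin group, and we show that every non-trivial subgroup of the pure Artin group maps onto $\Z$. The general plan of killing such a kernel through its first homology has been used by Jaikin-Zapirain in another setting \cite{JZ}.

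Section \ref{sec:even} fixes notation and gives a criterion for exactness. Section \ref{sec:Lie} deals with the graded algebra, and Theorem \ref{teo:complete} is deduced in Section \ref{sec:complete}. Section \ref{sec:pure} concerns pure Artin groups and is independent of the previous two. Theorems \ref{teo:resp} and \ref{teo:nilp} are proved in Section \ref{sec:res}, and the last section contains the example of Theorem \ref{teo:example}.

\section{Even Artin groups}\label{sec:even}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$ and a label $m_{ab}\geq2$ on each edge $\{a,b\}$. The Artin group $A_\Gamma$ is generated by $V$, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. Adding the relations $v^2=1$ gives the Coxeter group $W_\Gamma$. A subset $T\subseteq V$ is identified with the subgraph it induces, and $A_T$ embeds in $A_\Gamma$ \cite{vdL}. The subset $T$ is {\sl spherical} if $W_T$ is finite. The {\sl irreducible components} of $\Gamma$ are the connected components of the graph in which two vertices are joined unless they span an edge of $\Gamma$ with label $2$.

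An edge is {\sl large} if its label is greater than $2$. We write $L_a$ for the set of vertices joined to $a$ by an edge with label $2$, and $L_{ab}=L_a\cap L_b$.

In the rest of this section $\Gamma$ is {\sl even}, meaning that all its labels are even. Then killing the generators outside $T$ gives a retraction $A_\Gamma\to A_T$. A subset is spherical exactly when it is complete and its large edges are pairwise disjoint. If $\Gamma$ is complete and admissible, then
\begin{equation}\label{eq:four}
m_{ab}=4\quad\Longrightarrow\quad L_a=L_b=L_{ab}.
\end{equation}

\subsection{The Salvetti resolution}
Put $k=\F_p$, $G=A_\Gamma$ and $x_v=v-1\in kG$. For an edge $\{a,b\}$ with label $2m$, let
$$\alpha_{ab}=x_b\bigl(1+ab+\dots+(ab)^{m-1}\bigr).$$
The Artin relation is equivalent to $\alpha_{ab}x_a=\alpha_{ba}x_b$. Note that $\alpha_{ab}=x_b$ if the label is $2$.

Fix an order on $V$. Let $C^\Gamma$ be the complex of free left $kG$-modules with a basis element $[S]$ in degree $|S|$ for each spherical $S\subseteq V$, and with
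\begin{equation}\label{eq:diff}
\partial[S]=\sum_{v\in S}(-1)^{|\{u\in S\,:\,u<v\}|}\,c_{S,v}\,[S\setminus v].
\end{equation}
Here $c_{S,v}=\alpha_{uv}$ if $v$ lies on a large edge $\{u,v\}$ of $S$, and $c_{S,v}=x_v$ otherwise. Up to signs, this is the chain complex of the universal cover of the Salvetti complex \cite{Sal}. Charney proved that the Salvetti complex is aspherical whenever all irreducible spherical subsets have at most two vertices \cite{Ch}. Hence $C^\Gamma$ is a free resolution of $k$.

\subsection{A criterion for exactness}
For a right module $M$ and $T\subseteq V$, put
$$M(T)=\sum_{v\in T}Mx_v,$$
so that $H_0(M\otimes C^T)=M/M(T)$. If $H_1(M\otimes C^\Gamma)=0$, then for $y\in M$ we have
\begin{equation}\label{eq:syz}
yx_b\in M(V\setminus b)\quad\Longrightarrow\quad y\in\sum_{w}M\alpha_{bw},
\end{equation}
where $w$ runs over the neighbors of $b$. Indeed, $y$ is the coefficient of $[b]$ in a $1$-cycle.

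\begin{lemma}\label{lem:criterion}
Suppose that $H_i(M\otimes C^T)=0$ for all $i\geq1$ and all $T\subsetneq V$. Then $H_i(M\otimes C^\Gamma)=0$ for all $i\geq2$ in each of the following cases:
\begin{itemize}
\item[i)] $\Gamma$ is not complete;
\item[ii)] there is a large edge $\{a,b\}$ such that, for $t\in M$, the condition $t\alpha_{ab}\in M(V\setminus b)$ implies $t\in M(L_{ab})$.
\end{itemize}
\end{lemma}

\begin{proof}
In case i), let $a,b$ be non-adjacent vertices. Put $C=M\otimes C^\Gamma$ and $C'=M\otimes C^{V\setminus a}+M\otimes C^{V\setminus b}$. The Mayer--Vietoris sequence gives $H_i(C')=0$ for $i\geq2$. In case i) we have $C=C'$.

In case ii), the spherical sets containing $a$ and $b$ are the sets $\{a,b\}\cup S$ with $S\subseteq L_{ab}$ spherical. So $C/C'$ is isomorphic to $M\otimes C^{L_{ab}}$ shifted by $2$, and its only homology is $M/M(L_{ab})$, in degree $2$. For $i\geq2$ the map $H_i(C)\to H_i(C/C')$ is injective. Let $t$ be the coefficient of $[\{a,b\}]$ in a $2$-cycle. The coefficient of $[a]$ in the boundary vanishes, so $t\alpha_{ab}\in\sum_{w\neq b}M\alpha_{aw}\subseteq M(V\setminus b)$. Thus $t\in M(L_{ab})$, and the cycle maps to zero in $H_2(C/C')$.
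\end{proof}

\section{The $p$-Zassenhaus restricted Lie algebra}\label{sec:Lie}

In this section $\Gamma=\Gamma_p$ is admissible. We write the label of $\{a,b\}$ as $2q_{ab}$, or as $2q$ if the edge is clear. Let $\mathfrak L_\Gamma$ be the restricted Lie algebra over $k$ with generators $x_v$, $v\in V$, of degree $1$ and relations
$$[(x_a+x_b)^{[p]^t},x_b]=0\qquad\text{for each edge }\{a,b\}\text{ with }q_{ab}=p^t.$$
Let $U=U_\Gamma$ be its restricted enveloping algebra. For $T\subseteq V$, the algebra $\mathfrak L_T$ is a retract of $\mathfrak L_\Gamma$. By the Poincaré--Birkhoff--Witt theorem, $U$ is therefore a free right $U_T$-module with a homogeneous basis.

We use the same symbols for the following elements of $kG$ and for their leading terms in $U$. The element $\beta_{ab}$ is defined only for large edges.
$$\begin{array}{lll}
\text{In }kG:&\alpha_{ab}=x_b(ab-1)^{q-1},&\beta_{ab}=x_b(ab-1)^{q-2}a.\\[2pt]
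\text{In }U:&\alpha_{ab}=x_b(x_a+x_b)^{q-1},\quad&\beta_{ab}=x_b(x_a+x_b)^{q-2}.
\end{array}$$
The first formula agrees with Section \ref{sec:even} because $q$ is a power of $p$. Since $ab-1=x_a+ax_b$, in both rings
\begin{equation}\label{eq:beta}
\alpha_{ab}-\beta_{ab}x_b\ \text{ is a left multiple of }x_a.
\end{equation}
The defining relations of $U$ can be written as $\alpha_{ab}x_a=\alpha_{ba}x_b$. So \eqref{eq:diff} also defines a complex $\overline C^\Gamma$ of graded free $U$-modules, where $[S]$ has internal degree
$$d(S)=|S|+\sum_{\{a,b\}\subseteq S}(q_{ab}-1).$$
Its first three terms form the standard exact sequence of a graded presentation, so $H_0(\overline C^\Gamma)=k$ and $H_1(\overline C^\Gamma)=0$. In particular \eqref{eq:syz} holds in $U$. Lemma \ref{lem:criterion} holds for $\overline C^\Gamma$, with the same proof.

\begin{lemma}\label{lem:dihedralgr}
Let $e=\{a,b\}$ be a large edge. In $U_e$, the elements $\beta_{ab},\alpha_{ba}$ are left linearly independent. If $q\geq3$, so are $\beta_{ab},\alpha_{ba},x_b$.
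\end{lemma}

\begin{proof}
Put $y=x_a+x_b$. The only relation of $U_e$ says that $y^q$ is central. So $U_e$ is free over $k[y^q]$, with basis the words in $x_b,y$ that do not contain $y^q$. In the quotient $k\langle x_b,y\rangle/(y^q)$, the elements $x_by^i$ with $0\leq i<q$ are left linearly independent. Our three elements map to $x_by^{q-2}$, $-x_by^{q-1}$ and $x_b$. Hence all coefficients of a dependence relation are divisible by $y^q$, and dividing gives a relation of smaller degree.
\end{proof}

\begin{proposition}\label{prop:cancel}
Let $\Gamma$ be complete, let $\{a,b\}$ be a large edge, and let $t,t'\in U$.
\begin{itemize}
\item[i)] If $t\alpha_{ab}\in U(V\setminus b)$, then $t\in U(L_{ab})$.
\item[ii)] If $t\beta_{ab}+t'\alpha_{ba}\in U(L_b)$, then $t,t'\in U(L_{ab})$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $e=\{a,b\}$. As $U$ is free over $U_e\otimes U_{L_{ab}}$, the quotient $U/U(L_{ab})$ is a free right $U_e$-module. So Lemma \ref{lem:dihedralgr} remains true for coefficients in $U/U(L_{ab})$.

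We may assume that $t\alpha_{ab}$, respectively $\xi=t\beta_{ab}+t'\alpha_{ba}$, is homogeneous of degree $n$. We use induction on $n$, for all graphs and all large edges at once. There is nothing to prove for $n=0$.

\smallskip\noindent{\sl Claim.} Let $\{c,d\}=e$, and let $\eta\in U(e)$ be homogeneous of degree less than $n$. If $\eta x_c\in U(V\setminus c)$, then $\eta\in U\alpha_{cd}+U(L_c)$.
\smallskip

By \eqref{eq:syz} we can write $\eta=\sum_{w\neq c}t_w\alpha_{cw}$. The terms with $w\in L_c$ lie in $U(L_c)$. Suppose that $w\neq d$ and that $\{c,w\}$ is large. Then $\eta$ and all the other terms lie in $U(V\setminus w)$, so $t_w\alpha_{cw}$ does too. By induction $t_w\in U(L_{cw})$. The generators in $L_{cw}$ commute with $\alpha_{cw}$, so $t_w\alpha_{cw}\in U(L_c)$. This proves the claim.

We prove ii) first. If $q=2$, it follows from \eqref{eq:four} and Lemma \ref{lem:dihedralgr}. Let $q\geq3$. Expanding $t$ and $t'$ in a homogeneous basis of $U$ over $U_{e\cup L_b}$, we reduce to the case $V=e\cup L_b$, where $L_a=L_{ab}$. Both $\beta_{ab}$ and $\alpha_{ba}$ have degree at least $2$, so $\xi=\xi_ax_a+\xi_bx_b$ with $\xi_a\in U(e)$. The hypothesis gives $\xi_ax_a\in U(V\setminus a)$. By the claim, $\xi_a\in U\alpha_{ab}+U(L_{ab})$. Since $\alpha_{ab}x_a=\alpha_{ba}x_b$, we get $\xi\in Ux_b+U(L_{ab})$. Now Lemma \ref{lem:dihedralgr} gives ii).

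For i), \eqref{eq:beta} gives $t\beta_{ab}x_b\in U(V\setminus b)$. By the claim, $t\beta_{ab}\in U\alpha_{ba}+U(L_b)$, and ii) applies.
\end{proof}

\begin{proposition}\label{prop:exact}
The complex $\overline C^\Gamma$ is a free resolution of $k$ over $U$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. As $U$ is free over each $U_T$, the module $M=U$ satisfies the first hypothesis of Lemma \ref{lem:criterion}. By that lemma and Proposition \ref{prop:cancel}, it only remains to consider a complete graph without large edges. In that case $\overline C^\Gamma$ is the Koszul complex of a polynomial ring.
\end{proof}

Let $\omega$ be the augmentation ideal of $kG$ and $\gr_\bullet(kG)=\bigoplus\omega^n/\omega^{n+1}$. By Quillen's theorem \cite{Qui}, this is the restricted enveloping algebra of the $p$-Zassenhaus Lie algebra $\gr^{[p]}_\bullet(G)$. The lifting argument below follows a pattern due to Labute \cite{Lab}.

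\begin{theorem}\label{teo:Lie}
The natural maps $U\to\gr_\bullet(kG)$ and $\mathfrak L_\Gamma\to\gr_\bullet^{[p]}(G)$ are isomorphisms. The Hilbert series of $U$ is the inverse of $\sum_S(-1)^{|S|}X^{d(S)}$, where $S$ runs over the spherical subsets.
\end{theorem}

\begin{proof}
The relations of $U$ are the leading terms of the relations $\alpha_{ab}x_a=\alpha_{ba}x_b$ of $kG$. So the first map is well defined, and it is onto. Suppose that its kernel $J$ is not zero, and let $n$ be minimal with $J_n\neq0$.

Filter $C=C^\Gamma$ by $F^jC=\bigoplus_S\omega^{j-d(S)}[S]$. In internal degrees at most $n$, the kernel of the epimorphism $\overline C^\Gamma\to\gr C$ is just $J_n[\emptyset]$. By Proposition \ref{prop:exact}, it follows that $H_2(\gr C)_j=0$ for $j\leq n$ and that $H_1(\gr C)_n\cong J_n$.

Take a $1$-cycle of $\gr C$ of degree $n$. Since $\partial(F^{n+1}C_1)=\omega^{n+1}$, it lifts to a cycle $c\in F^nC_1$. As $C$ is a resolution, $c=\partial t$ for some $t\in C_2$. If $t\in F^jC_2$ with $j<n$, then the class of $t$ in $\gr_jC_2$ is a cycle, hence a boundary. Subtracting a boundary, we may then assume that $t\in F^{j+1}C_2$. So we can choose $t\in F^nC_2$. This shows that $H_1(\gr C)_n=0$, a contradiction.

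The second isomorphism follows from Quillen's theorem, and the Hilbert series from Proposition \ref{prop:exact}.
\end{proof}

\section{Cohomological $p$-completeness}\label{sec:complete}

Let $\widehat G$ be the pro-$p$ completion of $G=A_{\Gamma_p}$ and let $R=k[[\widehat G]]=\varprojlim kG/\omega^n$.

\begin{lemma}\label{lem:completed}
Let $\Gamma=\Gamma_p$ be admissible and $T\subseteq V$. Then $H_i(R\otimes C^T)=0$ for $i\geq1$, and $\gr_\bullet(R/R(T))=U/U(T)$.
\end{lemma}

\begin{proof}
The complex $R\otimes C^T$ is complete for the filtration used above. By Theorem \ref{teo:Lie}, its associated graded complex is $U\otimes_{U_T}\overline C^T$. This is exact in positive degrees, by Proposition \ref{prop:exact} and the freeness of $U$ over $U_T$. Successive approximation shows that $R\otimes C^T$ is exact in positive degrees and that its differentials are strict for the filtration. Strictness in degree $1$ is the second assertion.
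\end{proof}

\noindent{\sl Proof of Theorem \ref{teo:complete}.}
By Lemma \ref{lem:completed}, $R\otimes C^{\Gamma_p}$ is a resolution of $k$ by finitely generated free $R$-modules. So the cohomology of $\widehat G$ and that of $G$ are computed by the same complex $\operatorname{Hom}_R(R\otimes C^{\Gamma_p},k)=\operatorname{Hom}_{kG}(C^{\Gamma_p},k)$. This proves the first statement.

Now let $\Gamma$ be even. As $A_\Gamma$ and $A_{\Gamma_p}$ have the same completion, $A_\Gamma$ is cohomologically $p$-complete if and only if $H_\bullet(A_\Gamma,k)\to H_\bullet(A_{\Gamma_p},k)$ is an isomorphism. For an edge $e=\{a,b\}$ with label $2rp^t$, $p\nmid r$, put $\nu_e=\sum_{0\leq i<r}(ab)^{ip^t}\in kA_{\Gamma_p}$. Then $[S]\mapsto\bigl(\prod_{e\subseteq S}\nu_e\bigr)[S]$ is a chain map $C^\Gamma\to C^{\Gamma_p}$. After tensoring with $k$, all differentials vanish and each $\nu_e$ becomes a non-zero scalar. So the map in homology is injective, and it is onto exactly when $\Gamma_p$ has no additional spherical subsets.\qed

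\section{Pure Artin groups}\label{sec:pure}

The {\sl pure Artin group} $P_\Gamma$ is the kernel of $A_\Gamma\to W=W_\Gamma$. We recall some facts on the geometric representation \cite[Chapter 5]{Hum}. Put $c_{uv}=2\cos(\pi/m_{uv})$, and $c_{uv}=2$ if $u\neq v$ are not adjacent. The group $W$ acts faithfully on the real vector space with basis $\{\mathbf e_v\}$ by $v\mathbf e_v=-\mathbf e_v$ and $v\mathbf e_u=\mathbf e_u+c_{uv}\mathbf e_v$. It preserves the quadratic form
$$Q\Bigl(\sum\theta_v\mathbf e_v\Bigr)=\sum\theta_v^2-\sum_{u<v}c_{uv}\theta_u\theta_v.$$
The root $w\mathbf e_v$ is positive if and only if $wv$ is longer than $w$. For a positive root $\gamma$, the edges $\{w,wv\}$ of the Cayley graph with $w\mathbf e_v=\pm\gamma$ form the {\sl wall} of $\gamma$. They are exactly the edges joining $\{w:w^{-1}\gamma>0\}$ to its complement.

\subsection{A congruence representation}
We use the generalized Burau representation \cite{Squ}. Deducing residual properties from a representation that is trivial modulo a maximal ideal is a classical device; see \cite{Mar} for spherical Artin groups.

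\begin{lemma}\label{lem:burau}
If $\Gamma=\Gamma_p$ is complete, then the kernel of the map from $A_\Gamma$ to its pro-$p$ completion lies in $P_\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of Laurent polynomials in $\mu$ over $\Z[e^{\pi i/m_{uv}}:u\neq v]$. Put
$$\rho(v)\mathbf e_v=-\mu^2\mathbf e_v,\qquad\rho(v)\mathbf e_u=\mathbf e_u+\mu c_{uv}\mathbf e_v\quad(u\neq v).$$
Let $m_{ab}=2q$. Over the fraction field of $\mathcal O$, the plane $\langle\mathbf e_a,\mathbf e_b\rangle$ has a complement fixed by $\rho(a)$ and $\rho(b)$. On that plane, $\rho(a)\rho(b)$ and $\rho(b)\rho(a)$ have eigenvalues $\mu^2e^{\pm\pi i/q}$, and they are scalar if $q=1$. So both have $q$-th power $-\mu^{2q}$ there. Hence $\rho$ is a representation of $A_\Gamma$ over $\mathcal O$. Setting $\mu=1$ gives the geometric representation, so $\ker\rho\leq P_\Gamma$.

Let $\mathfrak m$ be a maximal ideal of $\mathcal O$ containing $p$ and $\mu^2+1$. Modulo $p$ we have $c_{ab}^{\,q}\equiv e^{\pi i/2}+e^{-\pi i/2}=0$, so $c_{ab}\in\mathfrak m$. Thus $\rho$ is trivial modulo $\mathfrak m$, and its image modulo each $\mathfrak m^j$ is a finite $p$-group. Since $\bigcap\mathfrak m^j=0$, the image of $\rho$ is residually-$p$.
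\end{proof}

\subsection{Adding the walls in order of height}
In the rest of this section $\Gamma$ is complete, even and admissible. Choose a linear form $h$ that is positive on each $\mathbf e_v$ and takes distinct values on distinct roots. Bounded sets of roots are finite \cite[Section 2]{HLR}, so only finitely many positive roots have $h$ below a given bound. Put $n_v(w)=h(w\mathbf e_v)$. We call $|n_v(w)|$ the {\sl height} of the edge $\{w,wv\}$ and of its wall.

\begin{lemma}\label{lem:numbers}
Let $\{a,b\}$ be a large edge and let $w\in W$ satisfy $n_a(w)=-\tau<0$ and $n_b(w)<\tau$. Then $n_v(w)>\tau$ for every $v\notin\{a,b\}\cup L_{ab}$.
\end{lemma}

\begin{proof}
We first find $\theta=\theta_a\mathbf e_a+\theta_b\mathbf e_b+\theta_v\mathbf e_v$ with positive coordinates, $\theta_a=\theta_b+\theta_v$ and $Q(\theta)\leq0$. By admissibility, either all three edges of $T=\{a,b,v\}$ are large, or one label is $2$ and the other two are at least $6$. If $\{a,v\}$ is large, take $\theta=(2,1,1)$. Then $Q(\theta)\leq\max(6-5\sqrt2,\,6-4\sqrt3)<0$. Otherwise take $\theta=(2+\sqrt3,\,1+\sqrt3,\,1)$. Then
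$$Q(\theta)\leq12+6\sqrt3-\sqrt3\,(1+\sqrt3)(3+\sqrt3)=0.$$

Each generator of $W_T$ changes a single coordinate of such a vector. As a function of that coordinate, $Q$ is convex and is at most $0$ at the old and the new value. It is positive at $0$, because the coordinate planes are positive definite. So the new value is again positive. Hence all vectors of $W_T\theta$ have three positive coordinates. The shortest element of $wW_T$ sends $\mathbf e_a,\mathbf e_b,\mathbf e_v$ to positive roots, so $h(w\theta)>0$. Therefore $n_v(w)\theta_v>\tau\theta_a-\tau\theta_b=\tau\theta_v$.
\end{proof}

Let $X$ be the cover of the presentation complex of $A_\Gamma$ with fundamental group $P_\Gamma$. Its vertex set is $W$. It has an oriented edge from $w$ to $wv$ for each $w\in W$ and $v\in V$, and the vertex set of each $2$-cell is a coset $wW_{\{u,v\}}$. For $\Omega\subseteq W$, let $X_\Omega$ be the union of the cells whose vertices all lie in $\Omega$.

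\begin{lemma}\label{lem:arc}
Let $\Gamma$ be a single edge $\{a,b\}$ with label $2m\geq4$, and let $\Omega$ consist of $2m$ consecutive vertices of the $4m$-cycle $W$. Then the inclusion induces a decomposition $\pi_1X=\pi_1X_\Omega\times\Z$.
\end{lemma}

\begin{proof}
The element $z=(ab)^m$ is central of infinite order, and its image in $W$ has order $2$. So $P_\Gamma/\langle z^2\rangle$ is the kernel of $\langle a,b\mid(ab)^m\rangle\to W/\langle z\rangle$. This kernel is the fundamental group of a $2m$-cycle with doubled edges, with a disc attached along each of its two oriented Hamiltonian cycles. The graph $X_\Omega$ maps isomorphically onto the complement of one pair of parallel edges, one from each disc. Collapsing the discs through these edges shows that $\pi_1X_\Omega\to P_\Gamma/\langle z^2\rangle$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:pure}
The group $P_\Gamma$ is the union of a chain $1=P_0\leq P_1\leq\cdots$ in which
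$$P_{n+1}=\langle P_n,\zeta\mid[\zeta,H_n]=1\rangle$$
for some subgroup $H_n\leq P_n$. Every non-trivial subgroup of $P_\Gamma$ maps onto $\Z$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a positive root and $\tau=h(\gamma)$. Call an edge of the Cayley graph of $W$ {\sl low} if its height is less than $\tau$. Let $\Omega$ be the component of $1$ in the graph of low edges, and $\Omega'$ its component in the graph of edges of height at most $\tau$. Both sets are finite, since an element of $W$ is determined by the walls that separate it from $1$. All edges between vertices of $\Omega'$ have height at most $\tau$. As $\gamma$ varies, these sets exhaust $W$. So it is enough to describe the passage from $X_\Omega$ to $X_{\Omega'}$.

Let $E$ be a component of the graph of low edges that contains a vertex $w=ua$ with $u\in\Omega$ and $n_a(u)=\tau$. If $u$ and $a$ can be chosen so that $n_b(w)<\tau$ for some large edge $\{a,b\}$, make such a choice and put $S=\{a,b\}$. Otherwise make any choice and put $S=\{a\}$.

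Suppose that $S=\{a,b\}$. The roots of the walls crossing $uW_S$ form a regular polygon, in which the neighbors of $\gamma=u\mathbf e_a$ are $w\mathbf e_b$ and $-u\mathbf e_b$. We have $h(w\mathbf e_b)<\tau$. Also $h(-u\mathbf e_b)<\tau$, because this root is negative or its wall separates $u$ from $1$. So $h$ attains its maximum on the polygon at $\gamma$. Thus the cycle $uW_S$ has two opposite edges of height $\tau$, and all its other edges are low. The two edges cut it into arcs $\Omega_0\ni u$ and $E_0\ni w$. If $S=\{a\}$, put $\Omega_0=\{u\}$ and $E_0=\{w\}$.

In both cases let $L=\bigcap_{v\in S}L_v$. Let $Y$ be the set of $l\in W_L$ such that $ul$ is joined to $u$ by low edges inside $uW_L$. The groups $W_S$ and $W_L$ commute and fix each other's simple roots. Hence $\Omega_0Y\subseteq\Omega$ and $E_0Y\subseteq E$. We claim that
\begin{equation}\label{eq:high}
n_v(y)>\tau\qquad\text{for all }y\in E_0Y\text{ and }v\notin S\cup L.
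\end{equation}
If $S=\{a\}$, this holds by the choice of $S$; equality is impossible because $y\mathbf e_a=-\gamma$. If $S=\{a,b\}$, it holds at both ends of each arc $E_0l$ by Lemma \ref{lem:numbers}. The shortest element of $ulW_S$ lies in $\Omega_0l$, so every vertex of $E_0l$ is reached from an end by edges that increase length. Along such edges $n_v$ does not decrease. This proves \eqref{eq:high}.

It follows that $E=E_0Y$. An edge at $E$ labeled by an element of $L$ has root orthogonal to $\gamma$, so its height is not $\tau$. Hence every edge of height $\tau$ at $E$ ends in $\Omega_0Y$. Therefore $\Omega'$ is the union of $\Omega$ and finitely many such components $E$, no two of which are joined by an edge. Moreover, every cell of $X_{\Omega'}$ that meets $E$ lies in $X_{uW_SY}$.

So we may add the components one at a time. Adding $E$ amounts to gluing on $X_{uW_SY}$ along $X_{\Omega_0Y}$. These two complexes are the $2$-skeleta of $X_{uW_S}\times X_{uY}$ and $X_{\Omega_0}\times X_{uY}$. We have $\pi_1X_{uW_S}=\pi_1X_{\Omega_0}\times\Z$: this is Lemma \ref{lem:arc} if $|S|=2$, and $X_{uW_S}$ is a circle if $|S|=1$. By van Kampen's theorem, the effect is to add one generator that commutes with the image of $\pi_1X_{\Omega_0Y}$. This proves the first statement.

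Killing $\zeta$ gives a retraction $P_{n+1}\to P_n$. Its kernel acts freely on the Bass--Serre tree, so it is free. These maps combine to give retractions $r_n:P_\Gamma\to P_n$. Let $1\neq N\leq P_\Gamma$, and take $n$ minimal with $r_n(N)\neq1$. Then $r_n(N)$ lies in the kernel of $P_n\to P_{n-1}$, so it is a non-trivial free group.
\end{proof}

\section{Residual properties and the proofs of Theorems \ref{teo:resp} and \ref{teo:nilp}}\label{sec:res}

We return to an admissible graph $\Gamma=\Gamma_p$, with $G=A_\Gamma$ and $R=k[[\widehat G]]$. Let $N$ be the kernel of $G\to\widehat G$, and let $\Lambda\cong k[G/N]$ be the image of $kG$ in $R$. We write $R_T$ and $\Lambda_T$ for the corresponding rings of the retract $A_T$. We want to apply Lemma \ref{lem:criterion} to $R/\Lambda$, and for this we need a version of Proposition \ref{prop:cancel} modulo $\Lambda$.

\begin{definition}
Let $L\subseteq L'\subseteq V$, and let $f_1,\dots,f_r\in kG$ commute with the elements of $L$. We call $(f_1,\dots,f_r)$ {\sl $(L,L')$-regular} in $R$ if, for all $t_1,\dots,t_r\in R$:
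\begin{itemize}
\item[(R1)] $\sum t_if_i\in R(L')$ implies that all $t_i\in R(L)$;
\item[(R2)] $\sum t_if_i\in\Lambda+R(L')$ implies that all $t_i\in\Lambda+R(L)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $T\subseteq V$. Then $\Lambda\cap R(T)=\Lambda(T)$. If $L'\subseteq T$, then a tuple in $kA_T$ that is $(L,L')$-regular in $R_T$ is also $(L,L')$-regular in $R$.
\end{lemma}

\begin{proof}
The retraction gives $\widehat G=K\rtimes\widehat A_T$. Any $y\in\Lambda$ is a finite sum $\sum\kappa_jy_j$, where $y_j\in\Lambda_T$ and the $\kappa_j$ are distinct elements of $K\cap G/N$. The $\kappa_j$ are linearly independent, so they are part of a topological basis of $k[[K]]$. This basis identifies $R$, as a right $R_T$-module, with a product of copies of $R_T$.

If $y\in R(T)$, then every $y_j$ has augmentation zero, which gives the first statement. Condition (R1) can be checked coordinate by coordinate. For (R2), suppose that $\sum t_if_i\in y+R(L')$. Apply (R2) in $R_T$ to the finitely many coordinates $\kappa_j$, and (R1) to all the others.
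\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $e=\{a,b\}$ be a large edge. Then $(\beta_{ab},\alpha_{ba})$ is $(L_{ab},L_{ab})$-regular in $R$. If $q\geq3$, so is $(\beta_{ab},\alpha_{ba},x_b)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transfer} we may assume that $V=e\cup L_{ab}$. Then $R/R(L_{ab})=R_e$, so we may assume that $V=e$. Now (R1) follows from Lemma \ref{lem:dihedralgr} by taking leading terms.

Put $s=ab$, $\sigma=s-1$ and $z=s^q$. We have $G=\langle b,s\mid[b,z]\rangle=F\rtimes\langle s\rangle$, where $F$ is free on the elements $b_i=s^{-i}bs^i$, $0\leq i<q$. Also $\widehat G=\widehat F\rtimes\Z_p$. Since $x_bs^i=s^i(b_i-1)$, we get
\begin{equation}\label{eq:dec}
R=k[[\sigma]]\oplus\bigoplus_{0\leq i<q}R\,x_bs^i,\qquad\Lambda=k[s^{\pm1}]\oplus\bigoplus_{0\leq i<q}\Lambda\,x_bs^i,
\end{equation}
where the elements $x_bs^i$ are free generators. We may replace the powers $s^i$ by any basis of the polynomials in $s$ of degree less than $q$. A direct computation gives
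$$\beta_{ab}\,b=x_b\sigma^{q-2}s,\qquad\alpha_{ba}\,b=(s-b)\sigma^{q-1}=(z-1)-x_b\sigma^{q-1}.$$

Let $q\geq3$ and $y=t\beta_{ab}+t'\alpha_{ba}+t''x_b\in\Lambda$. Use a basis containing $1$, $\sigma^{q-2}s$ and $\sigma^{q-1}$, and let $\delta:R\to R$ take the coefficient of $x_b\sigma^{q-1}$ in \eqref{eq:dec}. The map $\delta$ commutes with multiplication by $z$, preserves $\Lambda$ and kills $Rx_b$. We have $\delta(yb)=(z-1)\delta(t')-t'$, and so
$$t'=-\sum_{n\geq0}(z-1)^n\delta^{n+1}(yb).$$
We claim that this sum is finite. Let $B_n$ be the span of the words $s^{j_0}b^{i_1}s^{j_1}\cdots b^{i_n}s^{j_n}$. Then $\delta(B_0)=0$. Induction and the identity
$$gb^is^j=gs^j+g\,\frac{b^i-1}{b-1}\,x_bs^j\qquad(g\in B_{n-1})$$
show that $\delta(B_n)\subseteq B_{n-1}+\Lambda x_b$. Thus $\delta^{n+1}(B_n)=0$, which proves the claim. So $t'\in\Lambda$. Finally, $t$ and $t''b$ are coefficients in \eqref{eq:dec} of $(y-t'\alpha_{ba})b\in\Lambda$, so they lie in $\Lambda$.

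Let $q=2$ and $y=t\beta_{ab}+t'\alpha_{ba}\in\Lambda$. Then $p=2$ and
$$yb=(t+t')s(b_1-1)+t'z(z^{-1}b_0-1).$$
The group $F'=\langle z^{-1}b_0,b_1\rangle$ is free, and $F'\times\langle z\rangle=F\times\langle z\rangle$. So $\langle s\rangle$ is a transversal of $F'$ in $G$, and likewise for the completions. Hence \eqref{eq:dec} also holds with the free generators $z^{-1}b_0-1$ and $b_1-1$. This gives $t,t'\in\Lambda$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $\Gamma$ be complete and let $e=\{a,b\}$ be a large edge. Then, in $R$:
\begin{itemize}
\item[i)] $\alpha_{ab}$ is $(L_{ab},V\setminus b)$-regular;
\item[ii)] $(\beta_{ab},\alpha_{ba})$ is $(L_{ab},L_b)$-regular.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases (R1) says that a map of separated filtered modules is injective. By Lemma \ref{lem:completed} and Proposition \ref{prop:cancel}, the associated graded map is injective. So (R1) holds.

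We prove (R2) by induction on $|V|$. Put $T=e\cup L_b$. If $q=2$, then ii) follows from \eqref{eq:four} and Lemma \ref{lem:dihedral}. If $T\neq V$, then ii) follows from the induction hypothesis and Lemma \ref{lem:transfer}.

Let $\Lambda_n$ be the span of the products of at most $n$ powers of generators. Let i)$_n$ and ii)$_n$ be the two statements (R2) with $\Lambda$ replaced by $\Lambda_n$ in the hypothesis only. We prove them for all large edges by a second induction, on $n$. For $n=0$ they follow from (R1), because the scalar involved has augmentation zero. Let $n\geq1$.

\smallskip\noindent{\sl Claim.} Let $\{c,d\}=e$ and $\eta\in R(e)$. If $\eta x_c\in\Lambda_n+R(V\setminus c)$, then
$$\eta\in\Lambda_n+R\alpha_{cd}+R(L_c)+\sum_{w\notin e\cup L_c}\Lambda\alpha_{cw}.$$

Let $y\in\Lambda_n$ satisfy $\eta x_c-y\in R(V\setminus c)$. It has augmentation zero, so Fox's formula gives $y=\sum y_vx_v$ with $y_v\in\Lambda_{n-1}k[v^{\pm1}]$. In particular, $y_c$ lies both in $\Lambda_n$ and in $\Lambda_{n-1}+Rx_c$. By Lemma \ref{lem:completed}, \eqref{eq:syz} holds in $R$. So $\eta-y_c=\sum_{w\neq c}t_w\alpha_{cw}$. For $w\notin e\cup L_c$, this equation shows that $t_w\alpha_{cw}\in\Lambda_{n-1}+R(V\setminus w)$. By i)$_{n-1}$ we get $t_w\in\Lambda+R(L_{cw})$. Since $R(L_{cw})\alpha_{cw}\subseteq R(L_c)$, the claim follows.

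For ii)$_n$ we may assume that $q\geq3$ and $T=V$, so that $L_a=L_{ab}$. Let $\xi=t\beta_{ab}+t'\alpha_{ba}\in\Lambda_n+R(L_b)$. The elements $\beta_{ab}$ and $\alpha_{ba}$ lie in the square of the augmentation ideal of $kA_e$. So $\xi=\xi_ax_a+\xi_bx_b$ with $\xi_a\in R(e)$. The claim with $c=a$ gives $\xi_a\in\Lambda+R\alpha_{ab}+R(L_{ab})$. Hence $\xi\in\Lambda+Rx_b+R(L_{ab})$, and Lemma \ref{lem:dihedral} gives $t,t'\in\Lambda+R(L_{ab})$.

For i)$_n$, let $t\alpha_{ab}\in\Lambda_n+R(V\setminus b)$. By \eqref{eq:beta}, the claim applies to $\eta=t\beta_{ab}$ and $c=b$. So $t\beta_{ab}+t'\alpha_{ba}\in\Lambda+R(L_b)$ for some $t'\in R$. If $T\neq V$, we conclude by ii). If $T=V$, the last sum in the claim is empty. Then we may replace $\Lambda$ by $\Lambda_n$ and conclude by ii)$_n$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{teo:resp}.}
Suppose first that $\Gamma=\Gamma_p$. We prove that $N=1$ by induction on $|V|$. We may assume that $G$ is not free abelian.

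Let $T\subsetneq V$. The retract $A_T$ is residually-$p$ by induction, so $A_T\cap N=1$ and $\Lambda$ is free over $kA_T$. Thus $\Lambda\otimes C^T$ is exact in positive degrees. So is $R\otimes C^T$, by Lemma \ref{lem:completed}. The map between their homology groups in degree $0$ is injective, by Lemma \ref{lem:transfer}. Hence $M=R/\Lambda$ satisfies $H_i(M\otimes C^T)=0$ for $i\geq1$.

Lemma \ref{lem:criterion} and Proposition \ref{prop:regular} now give $H_2(G,R/\Lambda)=0$. Also $H_1(G,R)=0$ by Lemma \ref{lem:completed}. The long exact sequence and Shapiro's lemma yield
$$H_1(N,k)=H_1(G,\Lambda)=0.$$
If $\Gamma$ is not complete, then $G$ is an amalgam of two subgroups $A_T$ with $T\neq V$. The group $N$ acts freely on the Bass--Serre tree, so it is free, and therefore trivial. If $\Gamma$ is complete, then $N\leq P_\Gamma$ by Lemma \ref{lem:burau}. As $N$ does not map onto $\Z$, Proposition \ref{prop:pure} gives $N=1$.

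For general $\Gamma$, it follows from this and \cite[Theorem 2]{ELM} that $A_{\Gamma_p}$ is the image of $A_\Gamma$ in its pro-$p$ completion. If $m_{ab}$ is odd, then $ab^{-1}$ dies in $A_{\Gamma_p}$. If $m_{ab}=2rp^t$ with $r>1$ and $p\nmid r$, then $(ab)^{p^t}(ba)^{-p^t}$ dies in $A_{\Gamma_p}$. These elements are non-trivial in $W_\Gamma$, which proves the last statement.\qed

\bigskip

\noindent{\sl Proof of Theorem \ref{teo:nilp}.}
The group $A_\Gamma$ is the direct product of the groups of its irreducible components. So the condition is sufficient, by Theorem \ref{teo:resp}.

Conversely, let $\Gamma$ be arbitrary and let $A_\Gamma$ be residually nilpotent. A dihedral Artin group is residually nilpotent only if its label is $2$ or twice a prime power \cite[Proposition 2]{BGG}. So all labels of $\Gamma$ have this form. Suppose that an irreducible component contains large edges $\{a,b\}$ and $\{c,d\}$ with labels $2p^t$ and $2\ell^r$, for distinct primes $p$ and $\ell$. We may assume that $\ell$ is odd. By \cite[Theorem 2]{ELM}, every quotient of prime power order kills $[a,b]$ or $[c,d]$. These quotients separate the elements of $A_\Gamma$, so $[a,b]$ commutes with every conjugate of $[c,d]$.

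Hence $g=(ab)^2$ commutes in $W$ with $g'=w(cd)^2w^{-1}$, for every $w\in W$. Put $\Pi=\langle\mathbf e_a,\mathbf e_b\rangle$ and $\Pi'=\langle\mathbf e_c,\mathbf e_d\rangle$. The element $g$ is a non-trivial rotation of the positive definite plane $\Pi$, and it fixes $\Pi^\perp$. So $g'$ preserves $\Pi$ and $\Pi^\perp$. The image of $g'-1$ is $w\Pi'$, on which $g'$ acts irreducibly because its order is odd and greater than $1$. So either $w\Pi'=\Pi$ or $w\Pi'\subseteq\Pi^\perp$.

In the first case, $wcw^{-1}$ and $wdw^{-1}$ lie in $W_{\{a,b\}}$. This is impossible, since the abelianization of $W$ is $(\Z/2)^V$ and $\{c,d\}\neq\{a,b\}$. So the span of $W\Pi'$ is orthogonal to $\Pi$. But this span contains $\mathbf e_v$ for every $v$ in the component, and in particular $\mathbf e_a$. This is a contradiction.\qed

\begin{remark}
Theorem \ref{teo:resp} removes the FC hypothesis from the proof of \cite[Theorem 5]{ELM} for odd $p$. Indeed, $A_\Gamma\cong A_\Delta$ implies $A_{\Gamma_p}\cong A_{\Delta_p}$, and graphs with labels $2p^t$ that define isomorphic Artin groups are isomorphic \cite[Theorem 5.1]{BP}.
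\end{remark}

\section{An example at the prime $2$}

Let $\Gamma$ be the complete graph on $u,a_1,a_2,a_3$ in which the edges $\{u,a_i\}$ have label $4$ and the edges $\{a_i,a_j\}$ have label $2$. Let $p=2$ and $G=A_\Gamma$. Define $\mathfrak L_\Gamma$ and $U$ by the presentation of Section \ref{sec:Lie}, which is that of \cite[Theorem 3]{ELM}.

\bigskip

\noindent{\sl Proof of Theorem \ref{teo:example}.}
By Quillen's theorem, it is enough to show that the epimorphism $U\to\gr_\bullet(kG)$ is not injective. Put $x=x_u$ and $y_i=x_{a_i}$. The inner derivations $D_i=[y_i,-]$ commute, both in $U$ and in $kG$. The relation of the edge $\{u,a_i\}$ reads
$$D_i(x^2+D_ix)=0\ \text{ in }U,\qquad D_i(x^2+D_ix+xy_ix)=0\ \text{ in }kG.$$
For each ordered pair $i\neq j$, the operator $D_1D_2D_3D_j$ is a multiple of $D_i$. Since $\sum_{i\neq j}D_j=\sum_{i\neq j}D_jD_i=0$ in characteristic $2$, it follows that
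$$f=D_1D_2D_3\sum_{i\neq j}D_j(xy_ix)$$
vanishes in $kG$. As $f$ is homogeneous, of degree $7$, it also vanishes in $\gr_\bullet(kG)$. We show that $f\neq0$ in $U$.

Let $\mathcal D$ be the divided power algebra over $\F_2$ on $\xi_1,\xi_2,\xi_3$, with its partial derivatives $\partial_i$. Let $\Phi$ be the $4\times4$ matrix over $\mathcal D$ whose non-zero entries are
$$\Phi_{12}=\xi_1\xi_3,\qquad\Phi_{23}=\xi_2,\qquad\Phi_{34}=\xi_1,$$
$$\Phi_{13}=\xi_1^{(2)}\xi_2\xi_3+\xi_1\xi_2^{(2)}\xi_3+\xi_1\xi_2\xi_3^{(2)},\qquad\Phi_{24}=\xi_1^{(2)}\xi_2+\xi_1\xi_2^{(2)}.$$
Since $\xi_i^2=0$, the only non-zero entries of $\Phi^2$ are $(\Phi^2)_{13}=\xi_1\xi_2\xi_3$ and $(\Phi^2)_{24}=\xi_1\xi_2$. So $\partial_i(\Phi^2)=\partial_i^2\Phi$ for each $i$. Hence $x\mapsto\Phi$ and $y_i\mapsto\partial_i$ define an action of $U$ on $\mathcal D^4$.

We have $xy_ix=xD_i(x)+x^2y_i$, and $y_i$ kills constant vectors. So $f$ acts on constant vectors as the matrix
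$$\partial_1\partial_2\partial_3\sum_{i\neq j}(\partial_j\Phi)(\partial_i\Phi).$$
In the $(1,4)$ entry of the sum, the monomial $\xi_1\xi_2\xi_3$ occurs exactly in the three products
$$(\partial_1\Phi_{12})(\partial_2\Phi_{24}),\qquad(\partial_2\Phi_{13})(\partial_1\Phi_{34}),\qquad(\partial_3\Phi_{13})(\partial_1\Phi_{34}).$$
Therefore the $(1,4)$ entry of the matrix is $1$, and $f\neq0$ in $U$.\qed

\end{document}
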